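\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the web characterization\\ of St\"ackel metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agafonov proved that a three-dimensional Riemannian metric is of St\"ackel type if it carries a geodesic 4-web that is symmetric with respect to a triply orthogonal system of surfaces and satisfies a maximal rank condition. We prove this by subtracting two Euler--Lagrange equations and then writing down the St\"ackel matrix: one column consists of the squared momenta of the web, and the others come from the abelian relations. A similar change of signs gives a direct proof of his theorem on commuting quadratic integrals with common principal directions. Both arguments work in every dimension.

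\bigskip

\noindent MSC: 53A60, 37J35, 70H20.

\bigskip

\noindent {\bf Keywords}: St\"ackel metric, geodesic web, abelian relation, quadratic integral.
\end{abstract}

\section{Introduction}

St\"ackel \cite{S-91} found the diagonal metrics whose Hamilton--Jacobi equation can be solved by separating variables. In dimension $n$ their geodesic flows have $n$ commuting integrals quadratic in momenta. It is an old problem to recognize these metrics without knowing the St\"ackel matrix in advance.

One answer is given in terms of the integrals. Eisenhart \cite{E-34} assumed that they are diagonal in a common coordinate system and pointwise independent. Kalnins and Miller \cite{KM-80}, Kiyohara \cite{K-97}, and Benenti, Chanu and Rastelli \cite{BCR-02} replaced the coordinate system by a frame. Recently Bolsinov, Konyaev and Matveev \cite{BKM-26} treated Killing tensors that commute as operators but need not be diagonalizable.

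Other answers use only the geometry of geodesics. Blaschke \cite{B-28} characterized St\"ackel nets by the Ivory property, that is, by the equality of the great diagonals of each coordinate box (see also \cite{IT-17,GIT-21}). Agafonov gave a criterion in terms of webs, first on surfaces \cite{A-21} and then in dimension three \cite{A-24}. The purpose of this note is to give a short proof of the latter.

\begin{theorem}[{\cite[Theorem 1]{A-24}}]\label{main}
Let $(M,g)$ be a three-dimensional Riemannian manifold with a 4-web of geodesics and three mutually orthogonal plane distributions $\pi_1,\pi_2,\pi_3$. Assume that
\begin{enumerate}
\item each $\pi_i$ is integrable,
\item at every point, three of the web directions are the mirror images of the fourth in $\pi_1,\pi_2,\pi_3$,
\item the integral surfaces of $\pi_1,\pi_2,\pi_3$, together with one of the four geodesic foliations, make up a web of the maximal rank $2$.
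\end{enumerate}
Then $g$ is a St\"ackel metric, and the integral surfaces of the $\pi_i$ are its St\"ackel coordinate surfaces.
\end{theorem}

The proof in \cite{A-24}, the only earlier one known to us, turns the geodesic equations of the four foliations into a nonlinear system of PDEs for the metric. This system is solved for six derivatives, prolonged, and integrated. We avoid the system altogether. Conditions 1 and 2 force the $i$-th momentum of the web to depend on the $i$-th coordinate alone (Lemma \ref{mirror}). After that, the equation $g(v,v)=1$ for the unit tangent $v$ and the two abelian relations are exactly the three equations that define a St\"ackel metric.

Two classical ideas lie behind this argument. On a surface, Lemma \ref{mirror} is a form of Weingarten's description of geodesic ellipses and hyperbolas, the curves that bisect the angles between two families of geodesics (see \cite[Chapter VI]{E-09}). Reading the St\"ackel form off linear equations for the inverse metric, obtained from separated unit covector fields, is the method of St\"ackel and of Blaschke; see the account of Blaschke's argument in \cite{GIT-21}. There one varies the covector field in a family. Here a single field suffices, because the abelian relations supply the missing equations.

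The second main result of \cite{A-24} also follows by comparing different choices of signs.

\begin{theorem}[{\cite[Theorem 2]{A-24}}]\label{second}
Let the geodesic flow of a three-dimensional Riemannian metric $g$ have commuting integrals $I_1,I_2,I_3$, quadratic in momenta and linearly independent over $\mathbb R$, where $I_1$ is twice the Hamiltonian. Assume that they have common principal directions, that is, they are diagonal in one orthonormal frame $e_1,e_2,e_3$. Then the distributions $e_i^\perp$ are integrable and $g$ is a St\"ackel metric.
\end{theorem}

In \cite{A-24} this is obtained from a case analysis of the structure equations and a theorem of Di Pirro. Agafonov and Matveev \cite{AM-25} extended it to all dimensions: they showed that the integrals are pointwise independent and then quoted \cite{KM-80,K-97,BCR-02}. We repeat their short argument for independence. In place of the quoted theorems we use only the fact that regular level sets of commuting integrals are Lagrangian.

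As in \cite{A-24}, the statements are local and all data, including the frame $e_i$, are smooth. The proof of Theorem \ref{main} consists of Lemmas \ref{point} and \ref{mirror} and the last part of Section \ref{secmain}. It does not use Section \ref{secsecond}.

\section{St\"ackel metrics and abelian relations}

We work on a coordinate box, that is, a product of intervals, with coordinates $x_1,\dots,x_n$, and write $\partial_i=\partial/\partial x_i$. Let $\varphi=(\varphi_{ik}(x_i))$ be an invertible matrix whose $i$-th row depends only on $x_i$, with determinant $\Delta$ and cofactors $\Phi^{ik}$. The corresponding {\it St\"ackel metric} is $g=\sum_i g_i\,dx_i^2$ with $g_i=\Delta/\Phi^{i1}$. In other words, $(1/g_1,\dots,1/g_n)$ is the first row of $\varphi^{-1}$:
\begin{equation}\label{st}
\sum_i\frac{\varphi_{i1}}{g_i}=1,\qquad \sum_i\frac{\varphi_{ik}}{g_i}=0,\quad k=2,\dots,n.
\end{equation}
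The {\it St\"ackel integrals} $I_1=\sum_i p_i^2/g_i,\ I_2,\dots,I_n$ are defined by
\begin{equation}\label{sep}
p_i^2=\sum_k\varphi_{ik}(x_i)\,I_k,\qquad i=1,\dots,n,
\end{equation}
where $p_i$ is the momentum conjugate to $x_i$.

\begin{definition}
An abelian relation of a web is a collection of closed 1-forms with zero sum, one for each foliation, such that each form vanishes on the leaves of its foliation. The rank of the web is the dimension of the real vector space of these collections.
\end{definition}

Denote by $W_v$ the web made of the $n$ foliations $x_i=const$ and the integral curves of a vector field $v=\sum_i v_i\partial_i$. A closed form vanishing on the hypersurfaces $x_i=const$ is $f_i(x_i)\,dx_i$. The remaining form of an abelian relation is then $-\sum_i f_i(x_i)\,dx_i$, and it must annihilate $v$. So the abelian relations of $W_v$ are the solutions $f=(f_1(x_1),\dots,f_n(x_n))$ of
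\begin{equation}\label{abel}
\sum_i f_i(x_i)\,v_i=0.
\end{equation}

\begin{lemma}\label{point}
If the components $v_i$ are nowhere zero, then an abelian relation of $W_v$ that vanishes at one point vanishes identically.
\end{lemma}
{\it Proof:} Move from that point along the $i$-th coordinate line. The functions $f_j(x_j)$ with $j\ne i$ remain zero, so (\ref{abel}) becomes $f_i(x_i)v_i=0$. Hence $f_i\equiv0$.
\hfill $\Box$

\medskip

\noindent {\bf Remark.} Evaluation at a point thus embeds the abelian relations into the hyperplane (\ref{abel}) of $\mathbb R^n$. This gives the bound $n-1$ for the rank, proved for $n=3$ in \cite[Section 3]{A-24} by a case analysis. The lemma also shows that independent relations on a connected domain stay independent on any smaller one.

\section{St\"ackel metrics from symmetric geodesic webs}\label{secmain}

For a diagonal metric, the mirror image of $v$ in the hyperplane $dx_j=0$ is $v-2v_j\partial_j$.

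\begin{lemma}\label{mirror}
Let $v$ be a unit vector field for $g=\sum_i g_i\,dx_i^2$, with nowhere zero components. If the integral curves of $v$ and of its $n$ mirror images are geodesics, then $P_i:=g_iv_i$ depends only on $x_i$.
\end{lemma}
{\it Proof:} A geodesic of unit speed satisfies the Euler--Lagrange equations
$$
\frac{d}{dt}(g_i\dot x_i)=\frac12\sum_k(\partial_ig_k)\,\dot x_k^2 .
$$
Let $j\ne i$. The unit fields $v$ and $v-2v_j\partial_j$ have the same $i$-th component and the same squares of all components. For their integral curves, the $i$-th equation therefore gives
$$
v(P_i)=\frac12\sum_k(\partial_ig_k)\,v_k^2=(v-2v_j\partial_j)(P_i).
$$
Hence $v_j\,\partial_jP_i=0$, that is, $\partial_jP_i=0$.
\hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{main}:} By condition 1 there are local coordinates with $\pi_i=\ker dx_i$. The planes are mutually orthogonal, so $g=\sum_i g_i\,dx_i^2$. By condition 2, the four web directions at a point have the form $[a_1:\pm a_2:\pm a_3]$, and no $a_i$ is zero because these directions are distinct. Each of them has the other three as its mirror images. Thus Lemmas \ref{point} and \ref{mirror} apply to the unit field $v$ tangent to the foliation in condition 3. From now on we write $n$ for $3$.

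By condition 3, the web $W_v$ has $n-1$ independent abelian relations $f^k=(f^k_1,\dots,f^k_n)$, $k=2,\dots,n$. Put
\begin{equation}\label{matrix}
\varphi_{i1}=P_i^2,\qquad \varphi_{ik}=P_i\,f_i^k,\quad k=2,\dots,n.
\end{equation}
By Lemma \ref{mirror}, the $i$-th row of $\varphi$ depends only on $x_i$. Since $P_i/g_i=v_i$, we have
$$
\sum_i\frac{\varphi_{i1}}{g_i}=g(v,v)=1,\qquad \sum_i\frac{\varphi_{ik}}{g_i}=\sum_i f^k_i\,v_i=0,\quad k=2,\dots,n.
$$
These are the equations (\ref{st}).

It remains to see that $\varphi$ is invertible. Suppose that $\varphi c=0$ at some point, with $c\in\mathbb R^n$. Multiplying on the left by the row $(1/g_1,\dots,1/g_n)$ gives $c_1=0$. As $P_i\neq0$, the abelian relation $\sum_{k\ge2}c_kf^k$ vanishes at that point. By Lemma \ref{point} it vanishes identically, so $c=0$.
\hfill $\Box$

\medskip

\noindent {\bf Remark 1.} By (\ref{sep}) and (\ref{matrix}), the equations $I_2=\dots=I_n=0$ say that $(p_1^2,\dots,p_n^2)$ is proportional to $(P_1^2,\dots,P_n^2)$. So for $n=3$ the given geodesic web consists precisely of the common zero directions of $I_2$ and $I_3$.

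\medskip

\noindent {\bf Remark 2.} Given conditions 1 and 2, condition 3 is also necessary. Indeed, if $g$ satisfies (\ref{st}) with some St\"ackel matrix $\varphi$, then by Lemma \ref{mirror} the functions $f^k_i=\varphi_{ik}/P_i$, $k=2,\dots,n$, form $n-1$ independent solutions of (\ref{abel}).

\section{Quadratic integrals with common principal directions}\label{secsecond}

{\bf Proof of Theorem \ref{second}:} We again write $n$ for $3$ and work on a connected domain. Let $\omega_1,\dots,\omega_n$ be the coframe dual to $e_1,\dots,e_n$, and write covectors as $\sum_i u_i\omega_i$. Then $I_k=\sum_i\rho_{ki}u_i^2$ for a matrix of functions $\rho$.

First we show, following \cite{AM-25}, that $\rho$ is everywhere invertible. Along a geodesic with velocity $\sum_j u_je_j$ we have $\dot u_i=Q_i(u)$, where $Q_i(u)=\sum_{j,l}g(\nabla_{e_j}e_i,e_l)\,u_ju_l$. So an integral $\sum_i r_iu_i^2$ satisfies
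$$
\sum_{i,j}e_j(r_i)\,u_ju_i^2=-2\sum_i r_i\,u_i\,Q_i(u).
$$
The monomials $u_ju_i^2$ are pairwise different, so every derivative $e_j(r_i)$ is a linear combination of $r_1,\dots,r_n$ with smooth coefficients. Hence $(r_1,\dots,r_n)$ obeys a linear homogeneous ODE along any curve, and if it vanishes at one point it vanishes identically. Applied to constant linear combinations of the $I_k$, this proves that $\rho$ is invertible.

Let $\psi=\rho^{-1}$, and for $c\in\mathbb R^n$ put $h_i(c)=\sum_k\psi_{ik}c_k$. The level set $\{I_1=c_1,\dots,I_n=c_n\}$ is given by $u_i^2=h_i(c)$, $i=1,\dots,n$. The vectors $c$ for which all $h_i(c)$ are positive at a given point form a nonempty open set. Choose a basis $c^1,\dots,c^n$ of $\mathbb R^n$ in this set, and shrink the domain so that the positivity persists. For $c$ in this basis, the level set is the union of the graphs of the 1-forms
$$
\theta=\pm\sqrt{h_1(c)}\,\omega_1\pm\dots\pm\sqrt{h_n(c)}\,\omega_n .
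$$
On these graphs $\det(\partial I_k/\partial u_i)=2^nu_1\cdots u_n\det\rho\neq0$. Since the $I_k$ commute, their Hamiltonian vector fields span the tangent spaces of the graphs and are pairwise skew-orthogonal. So the graphs are Lagrangian, which means that $d\theta=0$ for every choice of signs. Subtracting two forms $\theta$ that differ in one sign, we find that
\begin{equation}\label{closed}
\mbox{each form }\ \sqrt{h_i(c)}\,\omega_i\ \mbox{ is closed.}
\end{equation}

Taking $c=c^1$ in (\ref{closed}), we get local coordinates with $dx_i=\sqrt{h_i(c^1)}\,\omega_i$. In particular, $e_i^\perp=\ker dx_i$ is integrable and $g$ is diagonal. The conjugate momenta satisfy
$$
p_i^2=\frac{u_i^2}{h_i(c^1)}=\sum_k\varphi_{ik}I_k,\qquad\mbox{where}\quad \varphi_{ik}=\frac{\psi_{ik}}{h_i(c^1)} .
$$
Now (\ref{closed}) says that $\sqrt{\sum_k\varphi_{ik}c_k}\;dx_i$ is closed, so $\sum_k\varphi_{ik}c_k$ depends only on $x_i$. This holds for all $c$ in a basis, hence $\varphi_{ik}=\varphi_{ik}(x_i)$. The matrix $\varphi$ is invertible because $\psi$ is. We have obtained (\ref{sep}), so $g$ is a St\"ackel metric and the $I_k$ are its St\"ackel integrals.
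\hfill $\Box$

\section{Concluding remarks}

\subsection{Arbitrary dimension}
The proof of Theorem \ref{second} never uses $n=3$, and that of Theorem \ref{main} uses it only in its first paragraph. We have therefore proved the following for every $n\ge2$.

{\it Let $v$ be a unit vector field on a Riemannian manifold with orthogonal coordinates $x_1,\dots,x_n$, nowhere tangent to a coordinate hypersurface. Assume that $v$ and its $n$ mirror images have geodesic integral curves. Then the rank of $W_v$ is at most $n-1$, with equality if and only if $x_1,\dots,x_n$ are St\"ackel coordinates.}

Only $n+1$ of the $2^{n-1}$ directions $[v_1:\pm v_2:\dots:\pm v_n]$ need to be assumed geodesic. For $n=2$, rank one means that $W_v$ is hexagonal, and we recover the criterion of \cite{A-21} for Liouville metrics.

\subsection{The role of the rank condition}
Lemma \ref{mirror} shows what conditions 1 and 2 of Theorem \ref{main} mean by themselves. Replacing $x_i$ by $\int P_i\,dx_i$, we get $P_i=1$, and so $\sum_i 1/g_i=1$. Conversely, for any diagonal metric with this property the functions $x_1\pm x_2\pm x_3$ have unit gradients. Their gradient lines are then geodesics and form a web satisfying conditions 1 and 2, with $v_i=1/g_i$. For example, near the origin take
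$$
g=(3+x_1x_2)(dx_1^2+dx_2^2)+\frac{3+x_1x_2}{1+x_1x_2}\,dx_3^2 .
$$
Equation (\ref{abel}) becomes $f_1(x_1)+f_2(x_2)+(1+x_1x_2)f_3(x_3)=0$, which forces $f_3=0$ and $f_1=-f_2=const$. The rank is one, so by Remark 2 these coordinates are not St\"ackel coordinates. Thus condition 3 cannot be omitted.

\end{document}
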